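\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\p}{\partial}

\title{A Lindbladian with interacting fixed points for the exact renormalization of density operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In \cite{GLL}, Goldman, Lashkari and Leigh found that the Polchinski equation acts on density matrices as a Lindblad equation, and proposed to reach interacting fixed points by adding an anomalous dimension to its unitary part. We show that this prescription fails, and we construct a Lindbladian that does reach them. A non-perturbative classification of the Polchinski steps that preserve positivity leads to a family of Lindbladians, labeled by a dispersion exponent $z$ and a momentum-independent emission rate $\kappa$. The flow of \cite{GLL} has $z=1$ and $\kappa=0$. For the vacuum of an interacting lattice scalar whose field has a scaling limit of dimension $\Delta<(d-1)/2$, we prove that the flow has a regular limit if and only if $\kappa\geq z$ and $\kappa+z\geq d-1-2\Delta$, and we compute the limit. When the second bound is saturated, it is a fixed point that retains the full equal-time distribution of the critical field. The proof rests on a central limit theorem for the conjugate momentum that holds at the critical point. As an example, the critical Ising chain flows to an explicit non-Gaussian fixed point.}

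\begin{document}
\maketitle

\section{Introduction}

The exact renormalization group (ERG) turns Wilson's coarse-graining into a differential equation for the effective action \cite{WK,Polchinski}. Much of its explanatory power comes from its fixed points. A critical theory flows to a limit that forgets the microscopic couplings and keeps the universal correlators. One would like an ERG for quantum states to do the same.

The ERG was extended to wave-functionals in \cite{FLP,GLLM}. The partial trace over large momenta was studied in \cite{BMV}, and was combined with a unitary rescaling into a quantum channel in \cite{MC}; see \cite{MN} for a recent formulation that covers finite systems. The closest work to ours is \cite{GLL}, whose authors derived a Lindblad equation for density matrices from the Polchinski equation, and tested it on Gaussian states and in perturbation theory. Both \cite{MC} and \cite{GLL} treat an interacting fixed point by putting its anomalous dimension into the unitary rescaling. To our knowledge, no interacting critical vacuum has been shown to converge under either flow.

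In this work, we derive the more general ERG equation
\begin{equation}\label{main}
\frac{d\rho}{ds}=\mathcal{L}_{z,\kappa}(\rho)=-i[\hat D,\rho]+\int_{\bp}\big(\kappa+\Delta_\Sigma(\bp)\big)\Big[a(\bp)\rho\, a^\dagger(\bp)-\frac12\{a^\dagger(\bp)a(\bp),\rho\}\Big],
\end{equation}
and determine when it converges. Here $\hat D$ rescales momenta, $\Delta_\Sigma$ is the logarithmic derivative of the regulator, and $a(\bp)$ annihilates the vacuum of a reference free field with dispersion $\omega=|\bp|^z$. The constant $\kappa\geq0$ is an emission rate that acts on all modes, including those far below the cutoff. We write $n=d-1$ for the number of spatial dimensions. For a critical field of dimension $\Delta=(d-2)/2+\gamma$, the exponent that controls the flow is
\begin{equation}\label{theta}
\theta=\frac n2-\Delta=\frac12-\gamma>0 .
\end{equation}
Our results are the following:
\begin{itemize}
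\item {\bf Consistency with the Polchinski equation:} For every $z$ and $\kappa$, flowing the state with (\ref{main}) is the same as flowing the action and then preparing the state. We prove this for finite steps, without expanding in the interaction. We also show that a regulator that depends on frequency cannot preserve the positivity of states.

\item {\bf Interacting fixed points:} The flow of an interacting critical vacuum has a regular limit if and only if
\begin{equation}\label{region}
\kappa\geq z\qquad\text{and}\qquad \kappa+z\geq2\theta .
\end{equation}
The limit is a fixed point, given in closed form in (\ref{fixedpoint}). For $\kappa+z=2\theta$ it determines, and is built from, the equal-time scaling limit of the field.

\item {\bf The new term is necessary:} No choice of a scale-dependent anomalous dimension makes the flow of \cite{GLL} converge on such a vacuum. Whatever rescaling one uses, the smallest emission rate that allows a limit is $\kappa=\theta$, and it is attained by $\mathcal L_{\theta,\theta}$.
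\end{itemize}
By ``critical'' we mean that the equal-time field has a scaling limit. For a polynomial potential this is a hypothesis. For the Ising chain we verify it, so that the results are unconditional.

The reason behind these results is the behavior of the conjugate momentum. Commutators vanish in a scaling limit if the fluctuations are large enough, as observed by Sewell and by Requardt \cite{Requardt}. At zero temperature this conclusion can be evaded, because the momentum can be squeezed by as much as the field is enhanced. That is what happens for the free field, and at the quantum critical point of the soluble model of Verbeure and Zagrebnov \cite{VZ}. A unitary rescaling takes it for granted. We show that a local polynomial interaction always prevents the squeezing: at long distances the momentum is a white noise of strictly positive strength.

Section \ref{sec:review} fixes our conventions, and Section \ref{sec:flow} derives (\ref{main}). In Section \ref{sec:vacua}, we describe the long-wavelength momentum fluctuations of interacting vacua, leaving the longer estimates to Appendices \ref{app:moments} and \ref{app:clt}. We use them in Section \ref{sec:fixed} to find the fixed points. Section \ref{sec:examples} works out the Ising chain and weakly coupled $\lambda\phi^4$ theory.

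\section{Review of the ERG for density matrices}\label{sec:review}

\subsection{Polchinski equation: finite steps}

We first keep finitely many spatial momenta on a torus, with continuous Euclidean time. Propagators are invariant under translations and reflections, and $\E_G$ is the Gaussian average with propagator $G$. All interactions and sources are collected in a weight $F=e^{-S_I}$. When the propagator is lowered from $G_0$ to $G_1$, the solution of the Polchinski equation is
\begin{equation}\label{polchinski}
F_1[\phi]=\E_{C}\,F_0[\phi+\xi],\qquad C=G_0-G_1\geq0,
\end{equation}
where the average is over $\xi$.

\subsection{States from path integrals}

Let $\Theta$ be time reflection combined with complex conjugation. For sources $j,k$ supported at $t<0$, define $\vev{k,j}_G=\E_G[\phi(j)\,\Theta\phi(k)]$. The propagator is \emph{reflection positive} if $\vev{j,j}_G\geq0$. This is the condition for the path integral to have a Hilbert space \cite{GJ}. Functionals $A,B$ of the field at $t<0$ then define vectors with $\vev{B|A}=\E_G[A\,\Theta B]$, and weights prepare operators by the linear rule $\rho_G[A\,\Theta B]=|A\rangle\langle B|$.

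We call a propagator \emph{canonical} if it has the form
\begin{equation}\label{canonical}
G(t;\bp)=\frac{K(\bp)}{2\omega(\bp)}e^{-\omega(\bp)|t|},\qquad K,\omega>0 .
\end{equation}
Its Hilbert space consists of wave-functionals, and its vacuum $\Omega$ is annihilated by
\begin{equation}\label{adef}
a(\bp)=\sqrt{\frac{\omega}{2K}}\,\hphi(\bp)+i\sqrt{\frac{K}{2\omega}}\,\hpi(\bp).
\end{equation}
In this case $\rho_G[F]$ is the path integral with a cut at $t=0$ used in \cite{GLL},
\begin{equation}\label{cut}
\langle\varphi^-|\rho_G[F]|\varphi^+\rangle=\Omega(\varphi^-)\,\Omega(\varphi^+)\;\E_G\big[F\,\big|\,\phi(0^\pm)=\varphi^\pm\big],
\end{equation}
where the two half-lines are averaged independently. We will need the exponential vectors $|e(u)\rangle=e^{a^\dagger(u)}|\Omega\rangle$, which satisfy $\vev{e(v)|e(u)}=e^{(v,u)}$. With $u_j(\bp)=(2\omega)^{-1/2}\int_{-\infty}^0dt\,e^{\omega t}j(t,\bp)$, Gaussian integration gives
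\begin{equation}\label{expvec}
\vev{k,j}_G=(u_k,Ku_j),\qquad |e^{\phi(j)}\rangle=e^{\frac12j*G*j}\,|e(\sqrt K u_j)\rangle .
\end{equation}

Note that $\omega$ need not be the physical dispersion relation. Let $H=\frac12\hpi\cdot\hpi+U(\hphi)$, where $U$ grows faster than quadratically. For $K=1$ and any $\omega$, the Feynman--Kac formula shows that the bounded functional
\begin{equation}\label{groundstate}
A=\exp\Big(-\int_{-T}^0dt\,\big[U(\phi)-\tfrac12\phi\cdot\omega^2\cdot\phi\big]\Big)
\end{equation}
prepares a multiple of $e^{-TH}\Omega$. After normalization, this tends to the ground state of $H$. The choice of $\omega$ is therefore part of the ERG scheme.

We describe a state by its characteristic function
\begin{equation}
\chi(f,g)=\vev{W(f,g)},\qquad W(f,g)=e^{i\hphi(f)+i\hpi(g)} .
\end{equation}
In infinite volume, we take $f$ and $g$ in the space $\mT$ of real functions whose Fourier transforms are smooth and compactly supported. Convergence of states means pointwise convergence of $\chi$. A state is \emph{regular} if $\chi(tf,tg)$ is continuous in $t$, which is the condition for the operators $\hphi(f)$ and $\hpi(g)$ to exist.

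\section{The general ERG flow}\label{sec:flow}

In this section, we find all Polchinski steps that start from a canonical propagator and preserve the positivity of states. We then combine them with a rescaling to obtain (\ref{main}).

\subsection{Lowering the cutoff}

Let $G_0$ be canonical, with data $(K_0,\omega)$. Let $G_1\leq G_0$ be any reflection positive propagator that is non-zero on each spatial mode. We show that \emph{the step (\ref{polchinski}) preserves positivity if and only if $G_1$ is canonical, with the same $\omega$ and with $K_1\leq K_0$. In that case it acts on states as a quantum channel.}\footnote{It is known that typical covariant regulators violate reflection positivity of $G_1$ itself \cite{Arici}. The condition found here is on the difference $G_0-G_1$.}

Suppose first that positivity is preserved, and take $F_0=\phi(j)\,\Theta\phi(j)$. Then $F_1=F_0+\vev{j,j}_C$, so that
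\begin{equation}
\rho_{G_1}[F_1]=|\phi(j)\rangle\langle\phi(j)|+\vev{j,j}_C\,|1\rangle\langle1| .
\end{equation}
The two vectors are orthogonal, and hence $\vev{j,j}_C\geq0$. This means $0\leq\vev{j,j}_{G_1}\leq(u_j,K_0u_j)$. For each momentum, the positive form $\vev{j,j}_{G_1}$ therefore vanishes on the kernel of the single linear functional $u_j(\bp)$. By the Cauchy--Schwarz inequality it equals $K_1(\bp)|u_j(\bp)|^2$ for some $K_1\leq K_0$. This fixes $G_1(t;\bp)$ to be (\ref{canonical}).

Conversely, let $G_1$ be of this form and put $\eta=K_1/K_0$. The step (\ref{polchinski}) multiplies the weight $e^{\phi(j)}\,\Theta e^{\phi(k)}$ by
\begin{equation}
\exp\Big(\tfrac12j*C*j+\tfrac12\overline{k*C*k}+(u_k,(K_0-K_1)u_j)\Big).
\end{equation}
The first two terms restore the prefactors in (\ref{expvec}). The prepared operator therefore changes according to
\begin{equation}\label{dyad}
|e(u)\rangle\langle e(v)|\ \longmapsto\ e^{(v,(1-\eta)u)}\,|e(\sqrt\eta\,u)\rangle\langle e(\sqrt\eta\,v)| ,
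\end{equation}
where the vectors on the right are built with $K_1$. The map $\mathcal V|e(u)\rangle=|e(\sqrt\eta\,u)\rangle\otimes|e(\sqrt{1-\eta}\,u)\rangle$ preserves inner products, and (\ref{dyad}) is the channel $\Phi(\rho)=\mathrm{tr}_2\,\mathcal V\rho\mathcal V^\dagger$. In quantum optics, this is a beam splitter of transmissivity $\eta$. We have shown that
\begin{equation}\label{commute}
\rho_{G_1}[F_1]=\Phi\big(\rho_{G_0}[F_0]\big),\qquad F_0=A\,\Theta B,
\end{equation}
when $A$ and $B$ are exponentials. Differentiating in the sources gives it for polynomials. Both sides are also continuous under bounded pointwise convergence of $A$ or $B$, by dominated convergence in (\ref{polchinski}) and (\ref{cut}). The monotone class theorem then extends (\ref{commute}) from imaginary sources to all bounded measurable $A$ and $B$. In particular, it holds for the interacting states (\ref{groundstate}).

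By (\ref{dyad}), the dual channel replaces $a$ by $\sqrt\eta\,a$ in normal-ordered products. Taking into account the change of $K$ in (\ref{adef}), it replaces $\hphi$ by $\eta\hphi$ and leaves $\hpi$ alone. Undoing the normal ordering, we find
\begin{equation}\label{bare}
\chi_1(f,g)=e^{-\frac12\int_\bp(1-\eta)\,q_{K_1}(f,g)}\,\chi_0(\eta f,g),\qquad
q_K(f,g)=\frac{K}{2\omega}|f(\bp)|^2+\frac{\omega}{2K}|g(\bp)|^2 .
\end{equation}
Here functions of $\bp$ act as Fourier multipliers, and $\int_\bp$ is the sum over modes. From now on we take the infinite volume limit of (\ref{bare}), in which $\int_\bp=\int d^n\bp/(2\pi)^n$.

\subsection{The Lindbladian}

Fix a smooth, positive, radially non-increasing regulator $K(\bp)$ that equals one at small momenta, and let $\Delta_\Sigma=-\bp\cdot\nabla\log K\geq0$. The classification above leaves two freedoms that were not used in \cite{GLL}. The dispersion relation is arbitrary, and the regulator may decrease in height as well as in width. We choose\footnote{Both ingredients have Euclidean precedents. A uniform term in the scale derivative of the regulator is one way to introduce an anomalous dimension in the Polchinski equation \cite{Ball}, and the original ERG of \cite{WK} uses an ultralocal Gaussian reference. Modified dispersion relations were used for wave-functionals in \cite{GLLM}.}
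\begin{equation}\label{scheme}
\omega(\bp)=|\bp|^z,\qquad K_s(\bp)=e^{-\kappa s}K(e^s\bp),\qquad z,\kappa\geq0 .
\end{equation}
For $\kappa>0$ we take $z<n$, so that the integral in (\ref{bare}) converges at small momenta. On a torus of size $L$, the zero mode may be given the frequency $L^{-z}$.

The second step of the ERG is a canonical transformation that restores the regulator. Define
\begin{equation}
f^{(s)}(\bx)=e^{-ns/2}f(e^{-s}\bx),
\end{equation}
which has the same $L^2$ norm $\|f\|$ as $f$. We evaluate (\ref{bare}) on the pair $(\zeta_sf^{(s)},\zeta_s^{-1}g^{(s)})$. The choice $\zeta_s=e^{(\kappa-z)s/2}$ turns $q_{K_s}$ into $q_K$, and the full flow is
\begin{equation}\label{flow}
\begin{gathered}
\chi_s(f,g)=e^{-\frac12\int_\bp(1-\eta_s)\,q_K(f,g)}\;\chi_0\big(\zeta_s(\eta_sf)^{(s)},\,\zeta_s^{-1}g^{(s)}\big),\\
\eta_s(\bp)=e^{-\kappa s}\frac{K(\bp)}{K(e^{-s}\bp)} .
\end{gathered}
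\end{equation}
These channels form a semigroup, because $\eta_{s+t}(\bp)=\eta_t(\bp)\eta_s(e^{-t}\bp)$. In normal-ordered products they replace $a(\bp)$ by $\sqrt{\eta_s(\bp)}\,e^{-ns/2}a(e^{-s}\bp)$, whose derivative at $s=0$ is
\begin{equation}
-\Big(\bp\cdot\nabla+\frac n2\Big)a(\bp)-\frac12\big(\kappa+\Delta_\Sigma(\bp)\big)a(\bp).
\end{equation}
The first term is $i[\hat D,a(\bp)]$, with $\hat D=-i\int_\bp a^\dagger(\bp)(\bp\cdot\nabla+n/2)a(\bp)$. The second is the action of the dual of the dissipator in (\ref{main}) on each factor of a normal-ordered product. Thus (\ref{main}) generates (\ref{flow}), and we take (\ref{flow}) as its precise meaning in infinite volume. For $z=1$ and $\kappa=0$ we recover the flow of \cite{GLL} with the canonical dimension. Its scaling operator and disentangler combine into $\hat D$.

We will compare (\ref{main}) with a larger class of \emph{running schemes}. In these, $\kappa(s)\geq0$ may depend on the scale, and the generator may contain an additional rescaling of the field at an arbitrary rate. This includes the flow of \cite{GLL} with any anomalous dimension $\gamma(s)$. Each step multiplies $W(f,g)$ by a number in $(0,1]$ and acts linearly on $(f,g)$, and a field rescaling commutes with this linear action. For given $f,g\in\mT$ and large $s$, we therefore have
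\begin{equation}\label{running}
|\chi_s(f,g)|\leq\big|\chi_0\big(\tau_s\zeta_s(Kf)^{(s)},\,\zeta_s^{-1}g^{(s)}\big)\big|,\qquad\tau_s=e^{-\int_0^s\kappa(s')ds'},
\end{equation}
where $\zeta_s>0$ is now arbitrary. We used that $K(e^{-s}\bp)=1$ on the support of $f(\bp)$ for large $s$.

\section{Momentum fluctuations of interacting vacua}\label{sec:vacua}

To follow (\ref{flow}) to large $s$, we need to know the initial state on slowly varying test functions. We define the interacting theory on a spatial lattice of unit spacing,
\begin{equation}\label{H}
H=\frac12\sum_x\hpi_x^2+U(\hphi),\qquad U(\varphi)=\frac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2+\sum_xV(\varphi_x).
\end{equation}
The potential $V$ is any real polynomial of degree at least four that is bounded below. It need not be small or convex. By a \emph{vacuum} we mean a limit of ground states on growing tori that obeys cluster decomposition: the expectation of a product of two local Weyl operators factorizes as their separation goes to infinity.\footnote{To select a pure phase, one may add a linear term to $V$ that vanishes in the limit.} We assume no mass gap and no rate of clustering.

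We identify the lattice fields with the continuum modes in the Brillouin zone, and take $K=1$ there. For test functions with momenta inside the zone, $\hphi(f)=\sum_xf(x)\hphi_x$ and $\|f\|^2=\sum_xf(x)^2$, and likewise for $\hpi$. The remaining modes start in the reference vacuum. They drop out of the argument of $\chi_0$ in (\ref{flow}) at large $s$.

Every vacuum has the following three properties, where $g\in\mT$ is non-zero.
\begin{description}
\item[\textit{(P1) No squeezing:}] The sum $\sigma^2=\sum_x\vev{\hpi_0\hpi_x}$ converges absolutely. Writing $V''$ for $V''(\hphi_0)$, we have $\vev{V''}>0$ and
\begin{equation}\label{sigmabounds}
0<\frac{\vev{V''}^{3/2}}{2\vev{(V'')^2}^{1/2}}\leq\sigma^2\leq\frac12\vev{V''}^{1/2}.
\end{equation}
\item[\textit{(P2) Central limit theorem:}] For any summable $f_s$ with $\|f_s\|$ bounded,
\begin{equation}\label{clt}
\chi_0(f_s,g^{(s)})-e^{-\frac12\sigma^2\|g\|^2}\chi_0(f_s,0)\longrightarrow0\qquad(s\to\infty).
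\end{equation}
\item[\textit{(P3) Decoherence:}] If $\lambda_s\to\infty$ along a sequence $s\to\infty$, then $\chi_0(f,\lambda_sg^{(s)})\to0$ along it, uniformly in $f$.
\end{description}
Equation (\ref{clt}) says that the momentum becomes Gaussian and decouples from the field, even when the field does not become Gaussian. The usual quantum central limit theorem \cite{GVV} requires summable correlations and does not apply at a critical point. We prove (P1) in Appendix \ref{app:moments} and (P2) in Appendix \ref{app:clt}. Appendix \ref{app:moments} also shows that all moments of $\hphi_x$ and the fourth moment of $\hpi_x$ are finite, and that
\begin{equation}\label{force}
\vev{(\p_hU)^2}\leq C\|h\|^2,\qquad\p_h=\sum_xh_x\frac{\p}{\p\varphi_x}.
\end{equation}
From here on, $C$ denotes a constant.

The proof of (P3) uses two observations that we will need again. Write $\|X\|_2=\vev{X^\dagger X}^{1/2}$. First, let $X$ be a real square-integrable function of finitely many $\hphi_x$, or of finitely many $\hpi_x$, and let $X_x$ be its translates. Approximating $X$ by linear combinations of Weyl operators shows that $\vev{X_0X_x}\to\vev{X}^2$. This gives the law of large numbers
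\begin{equation}\label{lln}
\Big\|\sum_xw_x\big(X_x-\vev X\big)\Big\|_2\to0\qquad\text{if }\sum_x|w_x|\leq C\text{ and }\max_x|w_x|\to0 .
\end{equation}
Second, let $T(\varphi)$ be real and put $\delta T=T(\varphi+h)-T(\varphi)$. Then $[W(f,h),T]=\delta T\,W(f,h)$. Taking the expectation value, we find for every constant $b$
\begin{equation}\label{commbound}
|b|\,|\chi(f,h)|\leq2\|T\|_2+\|\delta T-b\|_2 .
\end{equation}

Now let $h=\lambda_sg^{(s)}$, so that $\|h\|\to\infty$. By passing to subsequences, it is enough to treat two cases. If $\max|h_x|$ stays away from zero, take $T=(\hphi(h)-\vev{\hphi(h)})/\|h\|^2$. Then $\delta T=1$, and $\|T\|_2\to0$ by (\ref{lln}). If $\max|h_x|\to0$, take $T=\p_hU/\|h\|^2$.\footnote{The non-linear term of the equation of motion is used in a similar way to prove the singularity of measures in \cite{HKN}.} Then $\|T\|_2\to0$ by (\ref{force}), while
\begin{equation}
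\delta T=\frac{1}{\|h\|^2}\Big(\sum_{\langle xy\rangle}(h_x-h_y)^2+\sum_xh_x\big[V'(\hphi_x+h_x)-V'(\hphi_x)\big]\Big).
\end{equation}
The gradient term is $O(e^{-2s})$. In the Taylor expansion of the second term, the leading order tends to $\vev{V''}>0$ by (\ref{lln}), and the higher orders are $O(\max|h_x|)$. In both cases (\ref{commbound}) gives (P3).

\section{Fixed points}\label{sec:fixed}

\subsection{The flow of a critical vacuum}\label{sec:critical}

We call a vacuum \emph{critical}, with dimension $\Delta=n/2-\theta<n/2$, if for every $f\in\mT$ the limit
\begin{equation}\label{scalinglimit}
e^{-\theta s}\hphi(f^{(s)})=e^{(\Delta-n)s}\sum_xf(e^{-s}x)\,\hphi_x\ \longrightarrow\ \phi_*(f)
\end{equation}
exists in distribution, and is not a constant for at least one $f$. This is the usual statement that the equal-time field has a scaling limit. It involves commuting operators only, and says nothing about $\hpi$.

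Our main result is that the following holds for every critical vacuum of (\ref{H}).
\begin{enumerate}
\item {\bf Convergence:} If $\kappa\geq z$ and $\kappa+z\geq2\theta$, the flow (\ref{main}) converges to a regular fixed point. For $\kappa+z=2\theta$ the limit is
\begin{equation}\label{fixedpoint}
\chi_*(f,g)=\exp\Big(-\frac12\int_\bp q_K(f,g)-\frac12\sigma_*^2\|g\|^2\Big)\;\E\,e^{i\phi_*(Kf)},
\end{equation}
where $\sigma_*=\sigma$ if $\kappa=z$, and $\sigma_*=0$ if $\kappa>z$. For $\kappa+z>2\theta$ the last factor is replaced by one.
\item {\bf Optimality:} If a running scheme has a regular limit along some sequence $s\to\infty$, then along that sequence
\begin{equation}\label{necessary}
\zeta_s^{-1}=O(1),\qquad\tau_s\zeta_s=O(e^{-\theta s}),\qquad\text{and hence}\qquad\tau_s=O(e^{-\theta s}).
\end{equation}
For (\ref{main}) the first two conditions are exactly (\ref{region}). The flow of \cite{GLL} has $\tau_s=1$, so it has no regular limit along any sequence, for any $\gamma(s)$.
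\end{enumerate}

We start with convergence. For large $s$, the arguments of $\chi_0$ in (\ref{flow}) are
\begin{equation}
f_s=e^{-(\kappa+z)s/2}(Kf)^{(s)},\qquad g_s=e^{-(\kappa-z)s/2}g^{(s)} .
\end{equation}
Since $\kappa\geq\theta>0$, we have $\eta_s\to0$ and $\|f_s\|\to0$. The prefactor in (\ref{flow}) therefore tends to $\exp(-\frac12\int_\bp q_K)$. If $\kappa=z$, property (P2) replaces $\chi_0(f_s,g_s)$ by $e^{-\sigma^2\|g\|^2/2}\chi_0(f_s,0)$. If $\kappa>z$, then $\|g_s\|\to0$, and the summability in (P1) gives
\begin{equation}
|\chi_0(f_s,g_s)-\chi_0(f_s,0)|\leq\tfrac12|(f_s,g_s)|+\|\hpi(g_s)\|_2\to0 .
\end{equation}
By (\ref{scalinglimit}), $\chi_0(f_s,0)$ tends to $\E\,e^{i\phi_*(Kf)}$ if $\kappa+z=2\theta$, and to one if $\kappa+z>2\theta$. This proves (\ref{fixedpoint}), which is clearly regular. Finally, $\chi_{s+t}$ is obtained from $\chi_s$ by the formula (\ref{flow}) at scale $t$. Sending $s\to\infty$ shows that $\chi_*$ is a fixed point.

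We turn to optimality. If $\zeta_s^{-1}\to\infty$ along a subsequence, then (\ref{running}) and (P3) give $\chi_s(0,tg)\to0$ for all $t\neq0$, and the limit is not regular. Next, suppose that $\lambda_s=\tau_s\zeta_se^{\theta s}\to\infty$ along a subsequence. Since $K$ maps $\mT$ onto itself, we can choose $f$ such that $Y=\phi_*(Kf)$ is not a constant. Let $Y_s=e^{-\theta s}\hphi((Kf)^{(s)})$, and let a prime denote an independent copy. By (\ref{running}), $|\chi_s(tf,0)|^2\leq\E\cos\big(t\lambda_s(Y_s-Y_s')\big)$. For every $\epsilon>0$, it follows that
\begin{equation}
\limsup_s\frac1\epsilon\int_0^\epsilon dt\,|\chi_s(tf,0)|^2\leq\limsup_s\E\,\frac{\sin\big(\epsilon\lambda_s(Y_s-Y_s')\big)}{\epsilon\lambda_s(Y_s-Y_s')}\leq\mathrm{Prob}(Y=Y')<1 .
\end{equation}
For a regular limit, the left side would tend to one as $\epsilon\to0$. This proves (\ref{necessary}).

The fixed point (\ref{fixedpoint}) is a mixture of coherent states. One takes the reference vacuum, displaces the field by a sample of $K\phi_*$, and displaces the momentum by an independent white noise of strength $\sigma_*$. Its connected field correlators of order three and higher are those of $\phi_*$, with a factor of $K$ on each leg. At the point $z=\kappa=\theta$, where the emission rate is smallest, the limit also remembers the non-universal number $\sigma$. On the rest of the segment $\kappa+z=2\theta$, $0\leq z<\theta$, it depends on the microscopic theory only through $\phi_*$.

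\subsection{Stationary states without uniform emission}\label{sec:stationary}

One might hope that the flow of \cite{GLL} has an interacting fixed point that the lattice vacua happen to miss. We now exclude this, without using a Hamiltonian.

Consider a regular state that is invariant under translations and under $\hphi\to-\hphi$. Take $f_0\in\mT$ with $\int f_0=1$, and let $A_x=\hphi(f_0(\cdot-x))$ for $x\in\mathbb Z^n$. Assume that $A_x$ has a finite sixth moment, and that as $|x|\to\infty$
\begin{equation}\label{ope}
\vev{A_0^2A_x^2}\to\vev{A_0^2}^2,\qquad|x|^{2\Delta}\vev{A_0^jA_x^k}\to c_jc_k\quad\text{for }j,k\in\{1,3\},
\end{equation}
with $c_1\neq0$ and $0<\Delta<n/2$. This is what the operator product expansion gives when the field is the unique lowest odd primary of a CFT. Suppose the state is stationary under the flow of \cite{GLL}, with the dimension in the rescaling set to $\Delta$ as prescribed there. This means $\tau_s=1$ and $\zeta_s=e^{-\theta s}$. With $R=e^s$, equation (\ref{running}) becomes
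\begin{equation}\label{stationary}
|\chi(0,g)|\leq|\chi(0,h)|,\qquad h=R^{-\Delta}g(\cdot/R).
\end{equation}

We apply (\ref{commbound}) to
\begin{equation}
T=R^{\Delta-n}\sum_xg(x/R)\,O_x,\qquad O_x=A_x^3-\frac{c_3}{c_1}A_x .
\end{equation}
By (\ref{ope}), $\vev{O_0O_x}=o(|x|^{-2\Delta})$. Since $2\Delta<n$, this gives $\|T\|_2\to0$. The shift by $h$ changes $A_x$ by $\epsilon_x=R^{-\Delta}(g(x/R)+O(1/R))$, so that
\begin{equation}
\delta T=R^{\Delta-n}\sum_xg(x/R)\Big[\epsilon_x\Big(3A_x^2-\frac{c_3}{c_1}\Big)+3\epsilon_x^2A_x+\epsilon_x^3\Big]\longrightarrow\Big(3\vev{A_0^2}-\frac{c_3}{c_1}\Big)\|g\|^2
\end{equation}
in mean square. If this limit were non-zero, (\ref{commbound}) and (\ref{stationary}) would give $\chi(0,g)=0$ for all $g\neq0$, contradicting regularity. Therefore
\begin{equation}
\lim_{|x|\to\infty}|x|^{2\Delta}\vev{A_0A_0A_0A_x}_{\rm conn}=c_1\big(c_3-3c_1\vev{A_0^2}\big)=0
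\end{equation}
for every such $f_0$. In a CFT, sending one point to infinity loses no information. The field must then have the equal-time four-point function of a generalized free field.

\section{Two examples}\label{sec:examples}

\subsection{Example 1: The critical Ising chain}

In a deep double well, each site has two low-lying wave packets, and the usual effective description of the $d=2$ theory is the Ising chain. We take the ground state of the critical chain, $H=-\sum_x(Z_xZ_{x+1}+X_x)$ with Pauli matrices $X$ and $Z$. We turn it into a state of the scalar field by the isometry $|Z_x=\pm1\rangle\mapsto w(\varphi_x\mp1)$. Here $w$ is smooth, real, even, normalized and supported in $[-\frac12,\frac12]$. This state is not a vacuum of (\ref{H}), so we check the inputs of Section \ref{sec:critical} directly.

A shift with $\max|g_x|\leq1$ does not make the two packets overlap. Hence
\begin{equation}\label{isingchi}
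\chi_0(f,g)=\big\langle e^{i\sum_xf_xZ_x}\big\rangle\prod_x\chi_w(f_x,g_x),
\end{equation}
where the characteristic function of one packet is
\begin{equation}
\chi_w(a,b)=1-\frac{a^2}2\int y^2w^2-\frac{b^2}2\int(w')^2+O(|a|^3+|b|^3).
\end{equation}
It follows that $\vev{\hpi_x\hpi_y}=\sigma^2\delta_{xy}$ with $\sigma^2=\int(w')^2>0$. It also follows that (P2) holds when $\|f_s\|\to0$, which is the only case we used. We used (P3) only for $f=0$. If $\max|h_x|\to0$, it follows from (\ref{isingchi}). Otherwise the linear $T$ of Section \ref{sec:vacua} applies, since the spin correlations decay.

It remains to check (\ref{scalinglimit}). Let $x_1<\dots<x_{2m}$, and let $I$ be the set of integers in $[x_1,x_2)\cup\dots\cup[x_{2m-1},x_{2m})$. The product of the spins is $\prod_{j\in I}Z_jZ_{j+1}$. In the free fermion solution \cite{Pfeuty} each factor is a bilinear. Wick's theorem and Cauchy's determinant formula give the known result
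\begin{equation}
\vev{Z_{x_1}\cdots Z_{x_{2m}}}=\det_{j,k\in I}\frac{1}{\pi(k-j+\frac12)}=\Big(\frac2\pi\Big)^{|I|}\prod_{j<k\in I}\frac{(j-k)^2}{(j-k)^2-\frac14}.
\end{equation}
The logarithm of this expression is a quadratic form in the indicator function of $I$. By polarization, it is determined by the two-point function $\Gamma(r)=\vev{Z_0Z_r}$:
\begin{equation}
\vev{Z_{x_1}\cdots Z_{x_{2m}}}=\prod_{i<j}\Gamma(x_j-x_i)^{(-1)^{i+j+1}} .
\end{equation}
At large distance $\Gamma(r)\sim\mathcal A\,r^{-1/4}$ with $\mathcal A>0$ \cite{Pfeuty}. Newman's Gaussian inequality \cite{NewmanGauss} bounds a ferromagnetic Ising correlator by its Wick sum, and it extends to the quantum chain by the Trotter formula. Since $|x|^{-1/4}$ is locally integrable, dominated convergence applies to the moments of $e^{-7s/8}\sum_xf(e^{-s}x)Z_x$. The limits are bounded by Gaussian moments, so they determine a unique distribution. The factors $\chi_w$ tend to one. Thus (\ref{scalinglimit}) holds with $\Delta=1/8$. The odd moments of $\phi_*$ vanish, and the even ones are
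\begin{equation}\label{isingcorr}
\E\,\phi_*(x_1)\cdots\phi_*(x_{2m})=\mathcal A^m\prod_{i<j}(x_j-x_i)^{(-1)^{i+j}/4},\qquad x_1<\dots<x_{2m}.
\end{equation}

We conclude that $\theta=3/8$. Under $\mathcal L_{3/8,\,3/8}$, the critical Ising state converges to the fixed point given by (\ref{fixedpoint}) and (\ref{isingcorr}), and no smaller emission rate gives a regular limit. The fixed point is not Gaussian. At the points $0,1,2,3$, the four-point function of $\phi_*$ is $(4/3)^{1/4}\mathcal A^2$, whereas its Wick sum is $(1+2^{-1/2}+3^{-1/4})\mathcal A^2$.

\subsection{Example 2: Weakly coupled $\lambda\phi^4$ theory}

It is instructive to see how the obstruction appears in perturbation theory. This example is an illustration, and none of the proofs depends on it. Take $V=\frac12m_0^2\varphi^2+\frac{\lambda}{4!}\varphi^4$ in $d\geq4$, with $m_0$ tuned to the critical point. The equation of motion gives $\vev{\hpi(h)^2}=\vev{\p_hU\,(H-E)^{-2}\,\p_hU}$, where $E$ is the ground state energy. To lowest order, the cubic term of $\p_hU$ creates three particles, and at zero total momentum we find
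\begin{equation}
\sigma^2\simeq\frac{\lambda^2}{3!}\int_{\mathbf q_1,\mathbf q_2}\frac{1}{8\varepsilon_1\varepsilon_2\varepsilon_3\,(\varepsilon_1+\varepsilon_2+\varepsilon_3)^2}.
\end{equation}
Here $\varepsilon_i$ are the free massless lattice energies at momenta $\mathbf q_1$, $\mathbf q_2$ and $-\mathbf q_1-\mathbf q_2$. The integral converges at small momenta and is dominated by the lattice scale.

The momentum two-point function is therefore $\frac12|\bp|+\sigma^2$ at small $\bp$. The canonical rescaling turns it into $\frac12|\bp|+e^s\sigma^2$. In the configuration basis, the second term is a factor $\exp(-\frac12e^s\sigma^2\|\varphi^--\varphi^+\|^2)$ in the density matrix. It is a relevant perturbation that lives on the cut, and tuning the bulk mass does not remove it. This is why the flow with $\kappa=0$ fails to converge even when the infrared theory is free. Here $\theta=1/2$, and the flow with the least emission that converges is $\mathcal L_{1/2,\,1/2}$.

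\section{Discussion}

We have extended the Lindblad equation of \cite{GLL} to the family (\ref{main}), derived it non-perturbatively, and found the members that carry an interacting critical vacuum to a fixed point. The anomalous dimension enters the dissipative term: the minimal emission rate is $\kappa=\frac12-\gamma$. Since (\ref{flow}) is a quantum channel, the distinguishability measures considered in \cite{GLL} remain monotones.

Convergence has a price. The fixed points (\ref{fixedpoint}) are classical mixtures. Moreover, by (\ref{necessary}), every convergent scheme eventually has transmissivity below one half, where a beam splitter has no quantum capacity \cite{WPG}. The suggestion in \cite{GLL} that the flow to a fixed point prepares an approximate quantum error correcting code therefore needs qualification in the interacting case. The two negative results of Section \ref{sec:fixed} also apply to the sharp cutoff channel of \cite{MC}, with test functions supported below the cutoff. It was argued there that a vacuum fixed by that channel has no entanglement between momentum scales. Our result shows that a state with the correlators of an interacting CFT, in the sense of Section \ref{sec:stationary}, is not fixed by it.

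Our analysis has three limits. We proved convergence of states at one time, and not of the Euclidean actions that prepare them. The optimality statement concerns regulators of a fixed shape, with arbitrary running height and field normalization. Finally, the central limit theorem uses the ferromagnetic coupling of a single real field. It would be interesting to extend it to $O(N)$ models, and to learn whether a channel that depends on the Hamiltonian can reach an interacting fixed point while keeping quantum information.

\appendix

\section{Moments and sum rules}\label{app:moments}

In this appendix, we prove (P1) and (\ref{force}). We work on a torus with $N$ sites, and all constants are independent of $N$. The ground state $\psi=e^u$ is unique, positive and translation invariant, and it decays rapidly with all its derivatives. We write $\mH=H-E\geq0$ and $\p_x=\p/\p\varphi_x$. For Hermitian $A$, we use the identity $\vev{A\mH A}=\frac12\vev{[A,[H,A]]}$.

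\subsection{Moment bounds}

Separate the terms that involve the site $0$,
\begin{equation}
H=\tilde H+\tfrac12\hpi_0^2+V(\hphi_0)+n\hphi_0^2-\hphi_0\sum_{y\sim0}\hphi_y ,
\end{equation}
where the sum is over the $2n$ neighbors. As a trial state, take the ground state of $\tilde H$ times a fixed centered Gaussian in $\varphi_0$. This shows that $\tilde H\geq E-C$, and hence
\begin{equation}\label{lower}
\mH\geq\tfrac12\hpi_0^2+V(\hphi_0)-\tfrac12\sum_{y\sim0}\hphi_y^2-C .
\end{equation}
Evaluate (\ref{lower}) in the vector $\hphi_0^k\psi$. H\"older's inequality and translation invariance give $\vev{\hphi_0^{2k}\hphi_y^2}\leq\vev{\hphi_0^{2k+2}}$, so that
\begin{equation}
\big\langle\hphi_0^{2k}\big(V(\hphi_0)-n\hphi_0^2-C\big)\big\rangle\leq\tfrac12k^2\vev{\hphi_0^{2k-2}} .
\end{equation}
Because $V$ has degree at least four, every moment of $\hphi_0$ is bounded uniformly in $N$. Next, evaluate (\ref{lower}) in $\hpi_0\psi$. The left side is $\frac12\vev{\p_0^2U}$, which is bounded. By the Cauchy--Schwarz inequality, the right side is at least $\frac12\vev{\hpi_0^4}-C\vev{\hpi_0^4}^{1/2}$. Thus $\vev{\hpi_0^4}$ is bounded as well.

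It follows that the vacuum is regular, that the moments of $\hphi$ and the second moments of $\hpi$ converge in the infinite volume limit, and that $\chi_0$ extends by continuity to summable test functions. In addition, the probability density $P$ of $\varphi_0$ obeys $\sup P\leq\frac12\int|P'|\leq\|\hpi_0\|_2\leq C$. Since $V''$ is a non-zero polynomial, $\vev{(V'')^2}$ is bounded away from zero.

\subsection{A ferromagnetic inequality}

A positive function is log-supermodular if $F(\varphi\vee\varphi')F(\varphi\wedge\varphi')\geq F(\varphi)F(\varphi')$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. For smooth $F$, this is equivalent to $\p_x\p_y\log F\geq0$ for all $x\neq y$. The property is preserved by products, by limits, and by integrating out variables \cite{KR}. Both $e^{-\epsilon U}$ and the heat kernel have it. By the Trotter formula, so does $e^{-TH}$ applied to a product of Gaussians, and therefore so does $\psi$. Integrating by parts, we obtain
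\begin{equation}\label{ferro}
\p_x\p_yu\geq0,\qquad\vev{\hpi_x\hpi_y}=-\tfrac12\vev{\p_x\p_yu}\leq0\qquad(x\neq y).
\end{equation}
Since $\vev{(\sum_x\hpi_x)^2}\geq0$, this implies $\sum_{x\neq0}|\vev{\hpi_0\hpi_x}|\leq\vev{\hpi_0^2}$. By Fatou's lemma the bound survives in infinite volume. In particular, $\vev{\hpi(h)^2}\leq C\|h\|^2$.

\subsection{Sum rules}

The numbers $m_k=\vev{\hphi(h)\mH^k\hphi(h)}$ are moments of a positive measure, so they are log-convex in $k$. From $\mH\hphi(h)\psi=-i\hpi(h)\psi$ and $\mH^2\hphi(h)\psi=(\p_hU)\psi$, we find
\begin{equation}\label{sumrules}
\begin{gathered}
m_1=\tfrac12\|h\|^2,\qquad m_2=\vev{\hpi(h)^2},\qquad m_3=\tfrac12\vev{\p_h^2U},\\
m_4=\vev{(\p_hU)^2},\qquad m_5=\tfrac12\sum_x\vev{(\p_x\p_hU)^2}.
\end{gathered}
\end{equation}
Here $\p_x\p_hU=V''(\varphi_x)h_x-(\nabla^2h)_x$, with the lattice Laplacian. Both $m_3$ and $m_5$ are at most $C\|h\|^2$, and $m_4^2\leq m_3m_5$ proves (\ref{force}).

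Now take $h=1$ on the whole torus, so that $m_3=\frac N2\vev{V''}$ and $m_5=\frac N2\vev{(V'')^2}$. Also,
\begin{equation}
m_7=\tfrac12\vev{[A,[H,A]]},\qquad A=i[H,\p_hU]=\tfrac12\sum_x\{\hpi_x,V''(\hphi_x)\}.
\end{equation}
The double commutator is a sum of $N$ translates of a fixed local operator, which is polynomial in $\hphi$ and at most quadratic in $\hpi$. The moment bounds give $m_7\leq CN$. Then $m_5^2\leq m_3m_7$ gives $\vev{V''}\geq\vev{(V'')^2}^2/2C$. Hence $\vev{V''}>0$ in the vacuum.

Finally, the inequalities $m_2^2\leq m_1m_3$ and $m_3^3\leq m_2^2m_5$ pass to infinite volume, with the $m_k$ given by (\ref{sumrules}). Take $h=g^{(s)}$ with $\|g\|=1$ and send $s\to\infty$. Then $m_2\to\sigma^2$, $m_3\to\frac12\vev{V''}$ and $m_5\to\frac12\vev{(V'')^2}$, which proves (\ref{sigmabounds}).

\section{Proof of the central limit theorem}\label{app:clt}

We prove (P2) by cutting the lattice into blocks and showing that the sign of $g$ can be flipped on any set of blocks at a small cost. Averaging over the signs then reduces the claim to the law of large numbers. The idea of controlling the dependence between blocks by a covariance of definite sign comes from Newman's central limit theorem for classical ferromagnets \cite{NewmanCLT}. His inequality does not apply to the non-commuting pair $\hphi,\hpi$, and we derive a substitute in (\ref{flip}). The first two steps take place on a torus.

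\subsection{A lower bound on shifted wave-functions}

We first show that there are functions $B_x(\varphi)\geq0$ with $\vev{B_x}\leq C$ such that
\begin{equation}\label{semiconvex}
u(\varphi+h)\geq u(\varphi)+\p_hu(\varphi)-\sum_xh_x^2B_x(\varphi)\qquad\text{whenever }\max_x|h_x|\leq1 .
\end{equation}
Let $\phi(t)$, $0\leq t\leq1$, be a Brownian path that starts at $\varphi$. Let $\E_\varphi$ be the Brownian average with the additional weight $e^{-\int_0^1(U(\phi)-E)dt}\,\psi(\phi(1))/\psi(\varphi)$. By the Feynman--Kac formula, this is a probability average. Moreover, if $\varphi$ has distribution $\psi^2$, then so does each $\phi(t)$.

In the Feynman--Kac formula for $\psi(\varphi+h)$, write the path as $\phi(t)+(1-t)h$. The Cameron--Martin formula gives $\psi(\varphi+h)=\psi(\varphi)\,\E_\varphi e^{-\delta S}$, where
\begin{equation}
\delta S=\int_0^1dt\,\big[U(\phi+(1-t)h)-U(\phi)\big]-h\cdot(\phi(1)-\varphi)+\tfrac12\|h\|^2 .
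\end{equation}
Apart from its part linear in $h$, this is bounded by $C\sum_xh_x^2\int_0^1dt\,(1+\phi_x(t)^{\deg V-2})$. Let $B_x$ be the average under $\E_\varphi$ of the coefficient of $h_x^2$ in this bound. The moment bounds give $\vev{B_x}\leq C$. Jensen's inequality now gives (\ref{semiconvex}) with some term linear in $h$. Since the inequality holds for small $h$ of either sign, that term must be $\p_hu$.

\subsection{Flipping signs}

Let $g=g_1+g_2$, where $g_1$ and $g_2$ have disjoint supports and $\max|g_x|\leq1$. We claim that for all $f$ and all $r>0$,
\begin{equation}\label{flip}
|\chi_0(f,g_1+g_2)-\chi_0(f,g_1-g_2)|\leq\frac{C(\|g\|+\|g\|^2)}{r}+4e^{2r}\sum_{x,y}\big|g_1(x)g_2(y)\vev{\hpi_x\hpi_y}\big| .
\end{equation}
We start from
\begin{equation}
\chi_0(f,g)=\int d\varphi\;e^{i\varphi(f)}\,\psi(\varphi-g/2)\,\psi(\varphi+g/2).
\end{equation}
Let a subscript $ab$ denote evaluation at $\varphi+ag_1+bg_2$. Shifting the integration variable by $g/2$, we bound the left side of (\ref{flip}) by
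\begin{equation}\label{corners}
\int d\varphi\,|\psi_{00}\psi_{11}-\psi_{10}\psi_{01}|\leq\frac12\sum_{a,b\in\{0,1\}}\int d\varphi\;\psi_{ab}^2\,\min(1,|\delta|),
\end{equation}
where
\begin{equation}
\delta=\log\frac{\psi_{00}\psi_{11}}{\psi_{10}\psi_{01}}=\int_0^1da\int_0^1db\;(\p_{g_1}\p_{g_2}u)_{ab}.
\end{equation}
We used $|\alpha-\beta|\leq(\alpha+\beta)\min(1,|\log(\alpha/\beta)|)$ for positive numbers, and then the inequality of arithmetic and geometric means. The four terms in (\ref{corners}) are related by shifting $\varphi$ and reversing the signs of $g_1$ and $g_2$. It is enough to bound the one with $a=b=0$.

By (\ref{ferro}), $|\p_{g_1}\p_{g_2}u|$ is at most
\begin{equation}
M=\sum_{x,y}|g_1(x)g_2(y)|\,\p_x\p_yu,\qquad\vev M=2\sum_{x,y}\big|g_1(x)g_2(y)\vev{\hpi_x\hpi_y}\big| .
\end{equation}
By (\ref{semiconvex}), we have $\psi^2\leq e^{2J}\psi_{ab}^2$ for all $a,b\in[0,1]$, where
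\begin{equation}
J=|\p_{g_1}u|+|\p_{g_2}u|+\sum_xg_x^2B_x .
\end{equation}
Since $\vev{(\p_hu)^2}=\vev{\hpi(h)^2}$, we have $\vev J\leq C(\|g\|+\|g\|^2)$. Splitting the integral according to whether $J>r$, we find
\begin{equation}
\int d\varphi\,\psi^2\min(1,|\delta|)\leq\frac{\vev J}{r}+e^{2r}\int_0^1da\int_0^1db\int d\varphi\,(\psi^2M)_{ab}=\frac{\vev J}r+e^{2r}\vev M .
\end{equation}
This proves (\ref{flip}). The constants do not depend on the volume. The inequality therefore holds in the vacuum for finitely supported test functions, and by continuity for summable ones.

\subsection{Averaging over signs}

Partition $\mathbb Z^n$ into cubes $Q$ of side $\ell$, and let $g_Q$ be the restriction of $g^{(s)}$ to $Q$. For a choice of signs $\nu_Q=\pm1$, put $g_\nu=\sum_Q\nu_Qg_Q$. We apply (\ref{flip}) with $g_1$ and $g_2$ supported on the cubes of positive and negative sign, respectively. Only pairs of sites in different cubes contribute. For a fixed displacement $y$, the fraction of such pairs is at most $\min(1,|y|_1/\ell)$, where $|y|_1$ is the lattice distance. Since $g^{(s)}$ varies slowly,
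\begin{equation}\label{signs}
\limsup_{s\to\infty}\,\sup_\nu|\chi_0(f_s,g^{(s)})-\chi_0(f_s,g_\nu)|\leq\frac{C(\|g\|+\|g\|^2)}r+4e^{2r}\|g\|^2\epsilon_\ell ,
\end{equation}
where $\epsilon_\ell=\sum_y|\vev{\hpi_0\hpi_y}|\min(1,|y|_1/\ell)$. By (P1), $\epsilon_\ell\to0$ as $\ell\to\infty$.

Now average over independent uniform signs, at fixed $\ell$. We have $W(f_s,g_\nu)=e^{i(f_s,g_\nu)/2}e^{i\hphi(f_s)}e^{i\hpi(g_\nu)}$. The phase can be dropped, because
\begin{equation}
\E_\nu(f_s,g_\nu)^2=\sum_Q(f_s,g_Q)^2\leq\|f_s\|^2\max_Q\|g_Q\|^2\to0 .
\end{equation}
Hence
\begin{equation}\label{cosines}
\E_\nu\,\chi_0(f_s,g_\nu)=\Big\langle e^{i\hphi(f_s)}\prod_Q\cos\hpi(g_Q)\Big\rangle+o(1).
\end{equation}

The operators $\hpi(g_Q)$ commute, so we can treat them as classical random variables. From $|\cos x-e^{-x^2/2}|\leq x^4/6$ and the fourth moment bound,
\begin{equation}
\Big\langle\Big|\prod_Q\cos\hpi(g_Q)-e^{-\frac12\sum_Q\hpi(g_Q)^2}\Big|\Big\rangle\leq C_\ell\sum_xg^{(s)}(x)^4\to0 .
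\end{equation}
Let $Q_0$ be the cube at the origin. Then
\begin{equation}
\sum_Q\hpi(g_Q)^2=\sum_{y,y'\in Q_0}\ \sum_{x\in\ell\mathbb Z^n}g^{(s)}(x+y)\,g^{(s)}(x+y')\,\hpi_{x+y}\hpi_{x+y'} .
\end{equation}
For each pair $y,y'$, the weights satisfy the conditions of (\ref{lln}), and their sum tends to $\ell^{-n}\|g\|^2$. The left side therefore converges in mean square to $\sigma_\ell^2\|g\|^2$, where
\begin{equation}
\sigma_\ell^2=\ell^{-n}\sum_{y,y'\in Q_0}\vev{\hpi_y\hpi_{y'}},\qquad|\sigma_\ell^2-\sigma^2|\leq\epsilon_\ell .
\end{equation}
The product of cosines is bounded, so it converges in mean square to the constant $e^{-\sigma_\ell^2\|g\|^2/2}$. By the Cauchy--Schwarz inequality, (\ref{cosines}) equals $e^{-\sigma_\ell^2\|g\|^2/2}\chi_0(f_s,0)+o(1)$. We combine this with (\ref{signs}), and send first $\ell\to\infty$ and then $r\to\infty$. This proves (\ref{clt}).

\end{document}
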